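\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\def\dd{\,\mathrm{d}}
\def\dive{\mathop{\mathrm{div}}}
\def\real{\mathbb{R}}
\def\sym{\mathbb{S}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\ii{\int_0^\infty}
\def\ns{\nabla_s}
\def\loc{\mathrm{loc}}
\def\bfu{\boldsymbol{u}}
\def\vel{\dot{\boldsymbol{u}}}
\def\bfxi{\boldsymbol{\xi}}
\def\bfnu{\boldsymbol{\nu}}
\def\bfde{\boldsymbol{\delta}}
\def\relay{\mathfrak{r}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\ul#1{\underline{#1}}
\def\du#1{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
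\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Elastoplastic porous media with degenerate hysteresis\\ in the absence of viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Biot's equations for an unsaturated porous body in which the saturation is a Preisach operator of the pressure and the permeability depends on the saturation. Large-data solutions have previously been obtained for a viscous solid matrix and, if the hysteresis is degenerate, only after discarding shear stresses. We prove global existence for finite-energy data, with the full stress tensor and without viscosity. The result covers quasistatic elastoplasticity with hardening and dynamic perfect plasticity. The Preisach density only has to be integrable. The proof uses no estimate of the time derivative of the pressure: the energy balance is shown to determine the state of almost every relay. For the quasistatic inviscid problem we also prove weak-strong uniqueness, and uniqueness in two dimensions when the permeability depends only on position.
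\end{abstract}


\section{Introduction}

This paper is concerned with moisture transport in deformable unsaturated porous media, and it starts from the work \cite{gk} of Gavioli and Krej\v c\'{\i}. Our aim is to solve the coupled problem without the simplifications of the mechanics on which the existing theory rests. The model has the following features:
\begin{enumerate}
\item[(a)] The saturation is a Preisach operator of the pressure, which may be degenerate and nonconvex;
\item[(b)] The solid matrix is elastic or elastoplastic, carries shear stresses, and need not be viscous;
\item[(c)] The permeability depends on the saturation and, in the quasistatic case, on the strain;
\item[(d)] The liquid is subject to gravity, and fully saturated regions may occur.
\end{enumerate}

A Preisach operator remembers the past extrema of its input. The usual way of passing to the limit in it is therefore to prove convergence of the pressure uniformly in time, by estimating its time derivative. This is the approach to parabolic problems in Visintin's monograph \cite{vis}. It meets serious obstacles if the hysteresis branches are flat at turning points, or if the permeability contains the hysteresis operator. The latter case was treated in \cite{bv1,bv2} with the help of a rate-dependent correction or a regularization; see also the survey \cite{schw}. For a rigid matrix, both obstacles were overcome in \cite{colli,perme} for convexifiable Preisach operators.

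Deformable media have been treated along two lines. In \cite{ak,dkr,phase} the stress tensor is general and the matrix is elastoplastic. These papers require Kelvin--Voigt viscosity, a strictly increasing nonhysteretic summand in the pressure-saturation law, and a permeability depending on the pressure instead of the saturation. In \cite{gk} the hysteresis is degenerate and the permeability depends on the saturation, but the matrix is viscous and free of shear, so that the momentum balance reduces to an ODE. More realistic laws for the matrix are left there as a problem for future work. Without viscosity, the only result known to us is \cite{akr}, where small time-periodic solutions are found for an elastic matrix and constant permeability. For related models without capillary hysteresis we refer to \cite{ss,bgsw,bpy}.

If viscosity is absent, the matrix contributes to the mass balance a nonlocal term of the highest order. The scalar tools, namely Moser iterations, Hilpert's inequality \cite{hilp}, and the nonlinear test functions of the convexification method, then no longer apply. We show that the energy estimate alone suffices. Theorems~\ref{t1} and~\ref{t2} give global solutions of the quasistatic and the dynamic problem for finite-energy data, in any space dimension. The convexifiability, the decay condition on the density, and the differential compatibility conditions of \cite{gk} are not needed. Theorem~\ref{t3} gives weak-strong uniqueness, and unconditional uniqueness for plane problems with a prescribed permeability.

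The existence proof has three steps. First, the hysteresis dissipation prevents the approximate permeabilities from oscillating in time. This makes the Darcy dissipation lower semicontinuous, although oscillations in space are not yet excluded. Second, a lower energy estimate for the weak limit shows that no energy is lost in the limit passage. Third, this forces almost every relay to take only the values $0$ and $1$, and to switch exactly when the limit pressure crosses a threshold. Strong convergence of the saturation is thus a consequence of the argument and not a prerequisite.

Several ingredients come from earlier work. The description of a relay by a confinement condition and a dissipation inequality is due to Visintin \cite{vish}; in that formulation intermediate relay states are allowed. Deriving a lower energy estimate from stability is a basic device of the energetic theory of rate-independent systems \cite{mr}. The first step is in the spirit of parabolic $G$-convergence \cite{cs}, and Lemma~\ref{lw} uses the product argument of \cite[Lemma~5.1]{lions}. The uniqueness proof follows the relative energy method \cite{daf}; an earlier uniqueness proof for a system with Preisach hysteresis is in \cite{ekk}.

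The paper is organized as follows. Section~\ref{mode} presents the model, and Section~\ref{stat} contains the hypotheses and the main theorems. A time-discrete scheme is introduced in Section~\ref{disc}. Section~\ref{comp} establishes its compactness properties in time, and Section~\ref{swit} shows how the energy balance determines the relays. The three theorems are proved in Sections~\ref{pr1}--\ref{pr3}.


\section{Derivation of the model}\label{mode}

The unknowns are the capillary pressure $p$, the water content $\theta$, the displacement $\bfu$, and the plastic strain $e$. Deformations are small, $\ns$ is the symmetric gradient, and $\sym$ is the space of symmetric $N\times N$ tensors. Inessential physical constants are set to one. The total liquid pressure is $p+\bfnu\cdot x$, where the constant vector $\bfnu$ accounts for gravity. As in \cite{gk}, conservation of mass and Darcy's law relative to the matrix give
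\begin{align}\label{m1}
(\theta+\dive\bfu)_t&=\dive\big(\kappa(x,\theta,\ns\bfu)(\nabla p+\bfnu)\big),\qquad \theta=G[p] &&\text{in }\Omega,\\
\label{m2}
-\kappa(\nabla p+\bfnu)\cdot\boldsymbol n&=b^*(x)(p-p^*) &&\text{on }\partial\Omega.
\end{align}
Here $G$ is a Preisach operator, $b^*$ is the permeability of the boundary, and $p^*$ is the outer pressure.

For the matrix we take the law of \cite{ak,phase}, in which the viscosity is now allowed to vanish:
\begin{gather}\label{m3}
\rho\,\bfu_{tt}-\dive\big(B\ns\bfu_t+A\ns\bfu+s-p\bfde\big)=f,\\
\label{m4}
s=C(\ns\bfu-e)\in Z,\qquad e_t:(s-z)\ge0\quad\forall z\in Z.
\end{gather}
The tensors $B$, $A$, $C$ describe viscosity, hardening, and elasticity, $\bfde$ is the identity, and $Z\subset\sym$ is the closed convex set of admissible stresses. The load $f$ includes the hydrostatic pressure. The choice $Z=\{0\}$ gives a (visco)elastic body with elasticity tensor $A$, and $A=B=0$ gives the Prandtl--Reuss model of perfect plasticity. With the support function $M(e)=\sup_{z\in Z}z:e$, the inequality in \eqref{m4} is equivalent to $s:e_t=M(e_t)$.

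The operator $G$ is a superposition of relays labeled by $(r,v)\in\Pi:=(0,\infty)\times\real$. The relay $(r,v)$ represents pores which fill at the pressure $v+r$ and empty at the pressure $v-r$. Hence a full relay stores the energy $v$, and every switch dissipates the energy $r$. Let $w\in\{0,1\}$ be the relay state and $\mu$ the weight of the relays. Testing \eqref{m1} by $p$ and \eqref{m3} by $\bfu_t$, we see that the terms $p\dive\bfu_t$ cancel. The resulting energy balance contains the dissipation rate
\[
\int r|w_t|\dd\mu+\io\big(M(e_t)+B\ns\bfu_t:\ns\bfu_t+\kappa\nabla p\cdot\nabla p\big)\dd x\ge0 .
\]
It is the only source of estimates in the existence proofs.


\section{Statement of the problem}\label{stat}

Let $\Omega\subset\real^N$, $N\ge2$, be a bounded Lipschitzian domain. We put $V=W^{1,2}(\Omega)$ and write $|\cdot|_a$ for the norm of $L^a(\Omega)$. The subscript ``loc'' refers to all time intervals $(0,T)$. \emph{Every function of time with a prescribed initial value is extended by this value to $t\le0$.} For a parameter $h>0$ we write
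\[
\ul F(t)=F(t-h),\qquad \Delta F=F-\ul F .
\]
The symbol $\Delta$ never denotes the Laplacian.

\begin{definition}\label{dre}
Let $(r,v)\in\Pi$, $w_0\in\{0,1\}$, and let $p:(0,\infty)\to\real$ be measurable. For $t>0$ put
\begin{align*}
t^+&=\min\{t'\in[0,t]:\ p\le v+r\text{ a.e. in }(t',t)\},\\
t^-&=\min\{t'\in[0,t]:\ p\ge v-r\text{ a.e. in }(t',t)\}.
\end{align*}
The \emph{relay} $\relay_{r,v}[w_0,p](t)$ equals $1$ if $p(t)>v+r$ and $0$ if $p(t)<v-r$. Otherwise it equals $1$, $0$, or $w_0$ according as $t^+>t^-$, $t^+<t^-$, or $t^+=t^-$. Given a measure $\gamma$ on $\Pi$, a density $\phi$, and initial states $w_0(x,r,v)$, the \emph{Preisach operator} is
\[
G[p](x,t)=\int_\Pi\relay_{r,v}[w_0(x,r,v),p(x,\cdot)](t)\,\phi(x,r,v)\dd\gamma(r,v).
\]
\end{definition}

For continuous inputs this is the classical definition. In particular, let $\lambda$ be a $1$-Lipschitz initial memory with $\lambda(0)=p(0)$, let $w_0=1_{\{v<\lambda(r)\}}$, and let $\xi^r$ be the output of the play operator with threshold $r$ and initial value $\lambda(r)$. Then
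\begin{equation}\label{play}
\relay_{r,v}[w_0,p](t)=1_{\{v<\xi^r(t)\}}\quad\text{for }v\ne\xi^r(t),
\end{equation}
see \cite[Section~II.3]{book}. If $\gamma$ is the Lebesgue measure, $G$ is thus the operator of \cite{gk} up to an additive function of $x$. Measures $\gamma$ carried by a curve yield play-type hysteresis.

\begin{hypothesis}\label{hG}
The $\sigma$-finite Borel measure $\gamma$ vanishes on all lines $v\pm r=\mathrm{const}$. The density $\phi\ge0$ is measurable, and $\int_\Pi\phi(x,\cdot)\dd\gamma\le1$ for a.e.\ $x$. We put $\dd\mu=\phi\dd x\dd\gamma$ on $\Omega\times\Pi$ and
\[
U(w)=\int v\,(w-1_{\{v<0\}})\dd\mu,\qquad D_G(w)=\int r|w|\dd\mu .
\]
The initial pressure $p_0\in L^2(\Omega)$ and the measurable initial states $w_0\in\{0,1\}$ satisfy $U(w_0)<\infty$, and the pair $(p,w)=(p_0,w_0)$ satisfies the confinement condition
\begin{equation}\label{conf}
(1-w)(p-v-r)\le0\le w\,(p-v+r)\quad\mu\text{-a.e.}
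\end{equation}
\end{hypothesis}

The bound on $\phi$ means that $0\le\theta\le1$, and \eqref{conf} holds for the output of every relay. The integrand of $U(w)$ is nonnegative if $0\le w\le1$. We write $\theta_0=\int_\Pi w_0\phi\dd\gamma$.

\begin{hypothesis}\label{hK}
The function $b^*\in L^\infty(\partial\Omega)$ is nonnegative and not a.e.\ zero, and $p^*\in L^2_\loc(L^2(\partial\Omega))$. The permeability $\kappa:\Omega\times\real\times\sym\to\sym$ is a Carath\'eodory function whose eigenvalues lie in a fixed interval $[\kappa_*,\kappa^*]\subset(0,\infty)$.
\end{hypothesis}

For a matrix field $\kappa$ with these bounds we define $Q(\kappa,p,p^*)\in V^*$ and a bilinear form $a_\kappa$ by
\begin{align*}
\du{Q(\kappa,p,p^*),y}&=\io\kappa(\nabla p+\bfnu)\cdot\nabla y\dd x+\ipo b^*(p-p^*)y\dd S,\\
a_\kappa(p,y)&=\io\kappa\nabla p\cdot\nabla y\dd x+\ipo b^*py\dd S .
\end{align*}
The form $a_\kappa$ is coercive on $V$, uniformly in $\kappa$. We begin with the quasistatic case $\rho=0$.

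\begin{hypothesis}\label{hS}
The space $X$ is a closed subspace of $W^{1,2}(\Omega;\real^N)$. The tensors $A(x)$, $B(x)$, $C(x)$ are bounded, measurable, symmetric, and positive semidefinite on $\sym$, and $C$ is uniformly positive definite. The form $\io A\ns\bfu:\ns\bfxi\dd x$ is coercive on $X$. Either $B=0$, or the form $\BB(\bfu,\bfxi)=\io B\ns\bfu:\ns\bfxi\dd x$ is coercive on $X$. The set $Z\subset\sym$ is closed, convex, and contains $0$. The load $f:[0,\infty)\to X^*$ is locally Lipschitz. The initial data $\bfu_0\in X$, $e_0\in L^2(\Omega;\sym)$ satisfy $s_0:=C(\ns\bfu_0-e_0)\in Z$ a.e. If $B=0$, they are in equilibrium with $p_0$ and $f(0)$ in the sense of \eqref{w2} below.
\end{hypothesis}

The choice of $X$ encodes the mechanical boundary conditions. Terms containing $\BB$ are omitted if $B=0$. We put
\begin{gather*}
W(\bfu,e)=\frac12\io\big(A\ns\bfu:\ns\bfu+C(\ns\bfu-e):(\ns\bfu-e)\big)\dd x,\qquad D_P(e)=\io M(e)\dd x,\\
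\EE=W(\bfu,e)+U(w)-\du{f,\bfu},
\end{gather*}
and denote by $\EE_0$ the value of $\EE$ at the initial data. The quadratic form $W$ is equivalent to the square of the norm of $X\times L^2(\Omega;\sym)$.

\begin{definition}\label{dso}
Let $p\in L^2_\loc(V)$, $\bfu\in L^\infty_\loc(X)$, $e\in L^\infty_\loc(L^2(\Omega;\sym))$, and put
\begin{equation}\label{w0}
w=\relay_{r,v}[w_0,p],\qquad q=Q(\kappa(x,\theta,\ns\bfu),p,p^*),
\end{equation}
where $\theta=\int_\Pi w\phi\dd\gamma=G[p]$. Let $s=C(\ns\bfu-e)$ and $m=\theta+\dive\bfu$. We call $(p,\bfu,e)$ a \emph{solution of the quasistatic problem} if the following conditions hold.
\begin{enumerate}
\item[{\rm(i)}] We have $m\in W^{1,2}_\loc(V^*)$ and
\begin{equation}\label{w1}
m_t+q=0,\qquad m(0)=m_0:=\theta_0+\dive\bfu_0 .
\end{equation}
\item[{\rm(ii)}] If $B\neq0$, then $\bfu\in W^{1,2}_\loc(X)$ and $\bfu(0)=\bfu_0$. In both cases $s\in Z$ a.e., and for a.e.\ $t>0$
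\begin{equation}\label{w2}
\BB(\bfu_t,\bfxi)+\io\big((A\ns\bfu+s):\ns\bfxi-p\dive\bfxi\big)\dd x=\du{f,\bfxi}\quad\forall\bfxi\in X .
\end{equation}
\item[{\rm(iii)}] We have $U(w)\in L^\infty_\loc$, and there is a nondecreasing function $d:\real\to\real$, vanishing for $t\le0$, such that for every $h>0$
\begin{equation}\label{w3}
D_G(\Delta w)+D_P(\Delta e)\le\Delta d\quad\text{a.e.}
\end{equation}
\item[{\rm(iv)}] The energy balance holds:
\begin{equation}\label{w4}
\FF(t):=\EE(t)+d(t)+\int_0^t\big(\BB(\bfu_t,\bfu_t)+\du{q,p}+\du{f_t,\bfu}\big)\dd t'-\EE_0=0\quad\text{a.e.}
\end{equation}
\end{enumerate}
\end{definition}

The function $d$ is the energy dissipated by both kinds of hysteresis. Conditions (iii) and (iv) are the energetic form of the flow rule \eqref{m4}, compare \cite{mr}. We check in Section~\ref{swit} that they imply \eqref{m4} whenever $e_t$ is square integrable. The main result is the following.

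\begin{theorem}\label{t1}
Under Hypotheses~\ref{hG}--\ref{hS}, the quasistatic problem has a solution on $[0,\infty)$. It is the strong limit in $L^2_\loc(V\times X\times L^2(\Omega;\sym))$ of a subsequence of the solutions of the scheme \eqref{d1}--\eqref{d4}.

Suppose in addition that $I\subset\real$ is an open interval and that, for a.e.\ $x$, the measure $\phi(x,\cdot)\gamma$ is positive on every nonempty open subset of $\{(r,v)\in\Pi:[v-r,v+r]\subset I\}$. Then, for every solution and a.e.\ $x$, the projection of $p(x,\cdot)$ onto the closure $\bar I\subset[-\infty,\infty]$ agrees a.e.\ with a continuous function $[0,\infty)\to\bar I$, whose initial value is the projection of $p_0(x)$.
\end{theorem}

The pressure is thus continuous in time throughout the unsaturated range. The model of \cite{gk} is the special case in which $Z=\{0\}$, the tensors $A\varepsilon$ and $B\varepsilon$ are multiples of $(\mathrm{tr}\,\varepsilon)\bfde$, and $X$ is the orthogonal complement of the solenoidal fields in $W^{1,2}(\Omega;\real^N)$. In that case the solutions of \cite{gk} are bounded and have a time derivative. We do not claim these properties under the present hypotheses.

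We next consider the dynamic problem for a clamped body with $\rho=1$ and $A=B=0$, in terms of the velocity $\vel$ and the stress $s$ as in \cite{dl}. Let $\HH=L^2(\Omega;\real^N)\times L^2(\Omega;\sym)$ with the norm $\|(\vel,s)\|^2=\io(|\vel|^2+C^{-1}s:s)\dd x$, and let
\[
\Sigma=\{s\in L^2(\Omega;\sym):\ \dive s\in L^2(\Omega;\real^N),\ s\in Z\text{ a.e.}\}.
\]
For $s\in\Sigma$, let $\MM(\vel,s)$ be the set of all pairs $(-\dive s,g)\in\HH$ such that
\begin{equation}\label{vi}
\io\big(\vel\cdot\dive(z-s)-C^{-1}g:(z-s)\big)\dd x\ge0\quad\forall z\in\Sigma .
\end{equation}
Then \eqref{m3}--\eqref{m4} take the form
\begin{equation}\label{y1}
Y_t+\MM Y\ni(f-\nabla p,0),\qquad Y=(\vel,s),\qquad Y(0)=Y_0 .
\end{equation}
The operator $\MM$ is maximal monotone, see Section~\ref{pr2}. Hence \eqref{y1} has, for each $p\in L^2_\loc(V)$, a unique weak solution $Y\in C([0,\infty);\HH)$ in the sense of \cite[Theorem~3.4]{brez}.

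\begin{theorem}\label{t2}
Let Hypotheses~\ref{hG} and~\ref{hK} hold with $\kappa=\kappa(x,\theta)$, let $C$ and $Z$ be as in Hypothesis~\ref{hS}, and let $0$ be an interior point of $Z$. Let $f\in L^2_\loc(L^2(\Omega;\real^N))$, and let $Y_0=(\vel_0,s_0)\in\HH$ with $s_0\in Z$ a.e. Then there exists $p\in L^2_\loc(V)$ such that $\theta=G[p]\in W^{1,2}_\loc(V^*)$, $\theta(0)=\theta_0$, and
\begin{equation}\label{y2}
\du{\theta_t+Q(\kappa(x,\theta),p,p^*),y}=\io\vel\cdot\nabla y\dd x\quad\forall y\in V,
\end{equation}
where $Y=(\vel,s)$ is the weak solution of \eqref{y1}. This pressure has the continuity property stated in Theorem~\ref{t1}.
\end{theorem}

The choice $Z=\sym$ gives a purely elastic matrix. For uniqueness we return to the quasistatic problem and strengthen the assumptions.

\begin{hypothesis}\label{hU}
We have $B=0$, and $\dive$ maps $X$ onto $L^2(\Omega)$. The function $\kappa$ is Lipschitz in its last two arguments, uniformly in $x$. The measure $\gamma$ is the Lebesgue measure, and for some $L\in L^1(0,\infty)$
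\[
\phi(x,r,v)\le L(r),\qquad|\phi(x,r,v)-\phi(x,r,v')|\le L(r)|v-v'| .
\]
Finally, $w_0=1_{\{v<\lambda(x,r)\}}$, where $\lambda(x,\cdot)$ is $1$-Lipschitz, $\lambda(x,0)=p_0(x)$, and $\lambda(x,r)=0$ for $r\ge\Lambda(x)$ with some $\Lambda\in L^2(\Omega)$.
\end{hypothesis}

The condition on $X$ holds, for example, if the body is clamped on one part of the boundary and free on a nonempty open part.

\begin{theorem}\label{t3}
Let Hypotheses~\ref{hG}--\ref{hS} and~\ref{hU} hold.
\begin{enumerate}
\item[{\rm(i)}] Let $(\bar p,\bar\bfu,\bar e)$ be a solution which belongs to $W^{1,2}(0,T;L^2(\Omega)\times X\times L^2(\Omega;\sym))$ and has the initial value $(p_0,\bfu_0,e_0)$. Assume that $\bar p_t\in L^{2a/(2a-N)}(0,T;L^a(\Omega))$ for some $a\in(N/2,\infty)$, and that either $\kappa=\kappa(x)$ or $\nabla\bar p\in L^2(0,T;L^\infty(\Omega;\real^N))$. Then every solution coincides with $(\bar p,\bar\bfu,\bar e)$ on $(0,T)$.
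\item[{\rm(ii)}] If $N=2$, $\kappa=\kappa(x)$, $p_0\in V$, and $p^*\in W^{1,2}_\loc(L^2(\partial\Omega))$, then the solution is unique.
\end{enumerate}
\end{theorem}


\section{Time discretization}\label{disc}

Let $\tau=1/n$ and $f_i=f(i\tau)$, and let $p_i^*$ be the mean of $p^*$ over $((i-1)\tau,i\tau)$. For $i\ge1$ we look for $p_i\in V$, $\bfu_i\in X$, $e_i\in L^2(\Omega;\sym)$ such that
\begin{gather}\label{d1}
w_i=\begin{cases}1&\text{if }p_i>v+r,\\ 0&\text{if }p_i<v-r,\\ w_{i-1}&\text{otherwise},\end{cases}
\qquad\theta_i=\int_\Pi w_i\phi\dd\gamma,\\
\label{d2}
\frac1\tau(m_i-m_{i-1})+q_i=0,\qquad m_i=\theta_i+\dive\bfu_i,\qquad q_i=Q(\kappa_i,p_i,p_i^*),\\
\label{d3}
\frac1\tau\BB(\bfu_i-\bfu_{i-1},\bfxi)+\io\big((A\ns\bfu_i+s_i):\ns\bfxi-p_i\dive\bfxi\big)\dd x=\du{f_i,\bfxi}\quad\forall\bfxi\in X,\\
\label{d4}
s_i=C(\ns\bfu_i-e_i)\in Z,\qquad s_i:(e_i-e_{i-1})=M(e_i-e_{i-1}),
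\end{gather}
where $\kappa_i=\kappa(x,\theta_{i-1},\ns\bfu_{i-1})$.

\begin{proposition}\label{pd}
System \eqref{d1}--\eqref{d4} has a unique solution for every $i\ge1$.
\end{proposition}

\begin{proof}
By \eqref{d1}, $\theta_i$ is a bounded nondecreasing function of $p_i$ at each $x$. This function is continuous, because $\gamma$ vanishes on the lines $v\pm r=\mathrm{const}$. Condition \eqref{d4} says that $s_i$ is the projection of $C(\ns\bfu_i-e_{i-1})$ onto $Z$ for the scalar product given by $C^{-1}$. Hence $s_i$ is a monotone Lipschitz function of $\ns\bfu_i$, and it determines $e_i$. Equation \eqref{d2} multiplied by $\tau$ and equation \eqref{d3} define a continuous operator from $V\times X$ to its dual. The coupling terms are skew-symmetric, so this operator is strongly monotone, and the Minty--Browder theorem applies.
\end{proof}

Each pair $(p_i,w_i)$ satisfies \eqref{conf}, and $p_i(w_i-w_{i-1})\ge v(w_i-w_{i-1})+r|w_i-w_{i-1}|$. Therefore
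\begin{equation}\label{d5}
U(w_i)-U(w_{i-1})+D_G(w_i-w_{i-1})\le\io p_i(\theta_i-\theta_{i-1})\dd x,
\end{equation}
and all terms are finite by induction. For two states $(\bfu,e)$ and $(\bfu',e')$, with $s=C(\ns\bfu-e)$, we have the identity
\begin{equation}\label{quad}
W(\bfu',e')-W(\bfu,e)=\io\big((A\ns\bfu+s):\ns(\bfu'-\bfu)-s:(e'-e)\big)\dd x+W(\bfu'-\bfu,e'-e).
\end{equation}
Put $d_j=\sum_{i=1}^j\big(D_G(w_i-w_{i-1})+D_P(e_i-e_{i-1})\big)$. For any discrete sequence $F_i$, let $F^n(t)=F_i$ for $t\in((i-1)\tau,i\tau]$, and let $\tilde F^n$ be the piecewise linear interpolant. We test \eqref{d2} by $\tau p_i$ and \eqref{d3} by $\bfu_i-\bfu_{i-1}$, use \eqref{d4}--\eqref{quad}, and sum over $i$. This gives
\begin{equation}\label{d6}
\EE_j+d_j+\int_0^{j\tau}\big(\BB(\tilde\bfu^n_t,\tilde\bfu^n_t)+\du{q^n,p^n}+\du{f_t,\bfu^n(t-\tau)}\big)\dd t\le\EE_0 .
\end{equation}
Below, $c$ and $c_T$ denote positive constants independent of $n$ and $h$. Since $a_\kappa$ and $W$ are coercive, \eqref{d6} yields
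\begin{equation}\label{d7}
\sup_{t\le T}\big(W(\bfu^n,e^n)+U(w^n)+d^n\big)+\int_0^T\big(\|p^n\|_V^2+\|q^n\|_{V^*}^2+\BB(\tilde\bfu^n_t,\tilde\bfu^n_t)\big)\dd t\le c_T .
\end{equation}
By subadditivity we also have, for all $t$ and $h$,
\begin{equation}\label{d8}
D_G(\Delta w^n)+D_P(\Delta e^n)\le\Delta d^n .
\end{equation}

We select a subsequence such that, on every bounded time interval,
\begin{itemize}
\item $p^n\rightharpoonup p$ in $L^2(V)$ and $q^n\rightharpoonup q$ in $L^2(V^*)$;
\item $(\bfu^n,e^n)\rightharpoonup(\bfu,e)$ weakly-$*$ in $L^\infty(X\times L^2(\Omega;\sym))$, and $\tilde\bfu^n_t\rightharpoonup\bfu_t$ in $L^2(X)$ if $B\ne0$;
\item $w^n\rightharpoonup w$ weakly-$*$ in $L^\infty(\dd\mu\dd t)$, and $d^n\to d$ pointwise (by Helly's theorem).
\end{itemize}
Then $0\le w\le1$ and $\theta^n\rightharpoonup\theta:=\int_\Pi w\phi\dd\gamma$. The equations \eqref{w1} and \eqref{w2} are linear in $(m,q,\bfu,s,p)$, and $Z$ is convex and closed. Hence the limit satisfies conditions (i) and (ii) of Definition~\ref{dso}. The functionals $U$, $D_G$, $D_P$ are convex and lower semicontinuous. Integrating \eqref{d8} and the bound for $U(w^n)$ against nonnegative functions of time, we obtain (iii). It remains to prove \eqref{w0} and \eqref{w4}.


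\section{Compactness in time}\label{comp}

Let $H$ be a Hilbert space. We call a bounded sequence $F^n$ in $L^2_\loc(H)$ \emph{equicontinuous in $H$} if
\[
\lim_{h\to0}\limsup_{n\to\infty}\int_h^T\|\Delta F^n\|_H^2\dd t=0\quad\text{for every }T>0 .
\]
Let $\pi_k$ denote averaging over each of $k$ equal subintervals of $(0,T)$. By Jensen's inequality,
\[
\int_0^T\|F-\pi_kF\|_H^2\dd t\le\frac{2k}T\int_0^{T/k}\int_h^T\|\Delta F\|_H^2\dd t\dd h .
\]
Consequently, every equicontinuous sequence satisfies
\begin{equation}\label{avg}
\lim_{k\to\infty}\limsup_{n\to\infty}\|F^n-\pi_kF^n\|_{L^2(0,T;H)}=0 .
\end{equation}

\begin{lemma}\label{lw}
The sequences $w^n$ and $\theta^n$ are equicontinuous in $L^2(\mu)$ and $L^2(\Omega)$, respectively. The limit $(p,w)$ satisfies \eqref{conf} for a.e.\ $t$.
\end{lemma}

\begin{proof}
For each $\delta>0$, Jensen's inequality and \eqref{d8} give
\[
\int_h^T|\Delta\theta^n|_2^2\dd t\le\int_h^T\!\!\int|\Delta w^n|^2\dd\mu\dd t\le T\mu(\{r<\delta\})+\frac h\delta\,d^n(T).
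\]
The measure $\mu$ is finite, so the first assertion follows.

Let $\chi(x,r,v,t)\ge0$ be bounded and measurable, with bounded support contained in $\{t\le T\}$. The functions $z^n=\int_\Pi\chi(w^n-w)\phi\dd\gamma$ tend weakly to $0$ in $L^2(0,T;L^2(\Omega))$ and are equicontinuous in $L^2(\Omega)$. Since $L^2(\Omega)$ is compactly embedded in $V^*$, we have $\pi_kz^n\to0$ in $L^2(0,T;V^*)$ for each $k$. By \eqref{avg}, $z^n\to0$ in this space. Hence
\[
\int_0^T\!\!\int\chi(w^np^n-wp)\dd\mu\dd t=\int_0^T\du{z^n,p^n}\dd t+\int_0^T\!\!\int\chi w(p^n-p)\dd\mu\dd t\to0 .
\]
The remaining terms in \eqref{conf} are linear, so \eqref{conf} passes to the limit.
\end{proof}

\begin{lemma}\label{lk}
The sequence $\kappa^n$ is equicontinuous in $L^2(\Omega;\sym)$.
\end{lemma}

\begin{proof}
We first show that $\bfu^n$ is equicontinuous in $X$. For $B\ne0$ this follows from the bound on $\tilde\bfu^n_t$. For $B=0$ we apply \eqref{quad} to the states at the times $t-h$ and $t$. Using \eqref{d3} at time $t-h$, the inclusion $\ul s^n\in Z$, and \eqref{d8}, we get for $t>h$
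\[
W(\Delta\bfu^n,\Delta e^n)\le\Delta\big(W(\bfu^n,e^n)+d^n-\du{f^n,\bfu^n}\big)+\du{\Delta f^n,\bfu^n}-\io\ul p^n(\Delta m^n-\Delta\theta^n)\dd x .
\]
We integrate over $(h,T)$. The first two terms on the right contribute at most $c_T(h+\tau)$. So does the term with $\Delta m^n$, because $\|\Delta m^n\|_{L^2(h,T;V^*)}\le c_T(h+\tau)$ by \eqref{d2}. The term with $\Delta\theta^n$ is controlled by Lemma~\ref{lw}. This proves the claim.

Let $\omega_{R,\delta}(x)$ be the modulus of continuity of $\kappa(x,\cdot)$ at scale $\delta$ on the ball of radius $R$. By dominated convergence, $|\omega_{R,\delta}|_2\to0$ as $\delta\to0$. We have $|\Delta\kappa^n|\le\omega_{R,\delta}$ except where an argument of $\kappa$ exceeds $R$ or its increment exceeds $\delta$. By Chebyshev's inequality, the exceptional set has small measure for large $R$, small $h$, and large $n$. As $\kappa$ is bounded, the lemma follows.
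\end{proof}

The next lemma does not require convergence of $\kappa^n$. We use the following result of Gr\"oger \cite{groe}. There exists $\sigma_0>2$, depending only on $\Omega,\kappa_*,\kappa^*$, such that for $2\le\sigma\le\sigma_0$ the weak solution of the Neumann problem for $-\dive\kappa\nabla+1$ with right-hand side $\ell$ satisfies $\|\eta\|_{W^{1,\sigma}}\le c\|\ell\|_{(W^{1,\sigma'})^*}$.

Let $R_\kappa:V^*\to V$ be the solution operator of the form $a_\kappa$. Fix $\sigma\in(2,\sigma_0]$ with $\sigma'\ge2N/(N+1)$, so that functions in $W^{1,\sigma'}(\Omega)$ and their traces are square integrable. Moving the lower order terms to the right-hand side, we obtain
\begin{equation}\label{mey}
\|R_\kappa\ell\|_{W^{1,\sigma}}\le c\,|\ell|_\infty\quad\text{for }\ell\in L^\infty(\Omega).
\end{equation}
From now on, $\zeta$ denotes a nonincreasing function in $C^1[0,\infty)$ with compact support.

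\begin{lemma}\label{lq}
Let $\kappa^n$ be equicontinuous, and let $q^n=Q(\kappa^n,p^n,p^{*n})$, where $p^{*n}\to p^*$ in $L^2_\loc(L^2(\partial\Omega))$. Let $p^n\rightharpoonup p$ in $L^2_\loc(V)$ and $q^n\rightharpoonup q$ in $L^2_\loc(V^*)$. Assume that $\int_Jq^n\dd t$ is relatively compact in $(W^{1,\sigma}(\Omega))^*$ for every bounded interval $J$. Then
\begin{equation}\label{lsc}
\liminf_{n\to\infty}\ii\zeta\du{q^n,p^n}\dd t\ge\ii\zeta\du{q,p}\dd t .
\end{equation}
If, in addition, $\kappa^n\to\kappa$ in measure, then $q=Q(\kappa,p,p^*)$. If moreover the integrals on the left of \eqref{lsc} converge to the right-hand side and $\zeta(T)>0$, then $p^n\to p$ in $L^2(0,T;V)$.
\end{lemma}

\begin{proof}
Put $y^n=p^n+\bfnu\cdot x$, $y=p+\bfnu\cdot x$, and $g^n=a_{\kappa^n}(y^n,\cdot)$. The difference $g^n-q^n$ is the boundary functional given by $b^*(p^{*n}+\bfnu\cdot x)$, which converges strongly in $L^2_\loc(V^*)$. Thus $g^n$ has a weak limit $g$, and $\int_J(g^n-g)\dd t\to0$ strongly in $(W^{1,\sigma})^*$. It suffices to prove \eqref{lsc} with $g^n,y^n,g,y$ in place of $q^n,p^n,q,p$.

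Let $(0,T')$ be an interval outside which $\zeta$ vanishes. We claim that
\begin{equation}\label{cl}
\int_0^{T'}\du{g^n-g,R_{\kappa^n}\ell}\dd t\to0\quad\text{for every }\ell\in L^2(0,T';V^*).
\end{equation}
By density we may assume that $\ell$ is a step function with values in $L^\infty(\Omega)$. By \eqref{mey}, $\eta^n=R_{\kappa^n}\ell$ is bounded in $L^\infty(0,T';W^{1,\sigma})$. Subtracting the equations for $\eta^n$ and $\ul\eta^n$, we find
\[
\|\Delta\eta^n\|_V\le c\|\Delta\ell\|_{V^*}+c\,|\Delta\kappa^n|_{2\sigma/(\sigma-2)}\,|\nabla\ul\eta^n|_\sigma .
\]
Since $\kappa^n$ is bounded and equicontinuous, $\eta^n$ is equicontinuous in $V$. By \eqref{avg} we may replace $\eta^n$ by $\pi_k\eta^n$ in \eqref{cl}. For fixed $k$ the integral is then a finite sum of terms $\du{\int_J(g^n-g)\dd t,\pi_k\eta^n|_J}$, which tend to $0$. This proves \eqref{cl}.

By symmetry, $\du{g^n,R_{\kappa^n}g}=\du{g,y^n}$. Thus \eqref{cl} with $\ell=\zeta g$ shows that
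\[
\ii\zeta\du{g,R_{\kappa^n}g}\dd t\to\ii\zeta\du{g,y}\dd t .
\]
The form $a_{\kappa^n}$ is nonnegative at $y^n-R_{\kappa^n}g$, that is,
\[
\du{g^n,y^n}\ge2\du{g,y^n}-\du{g,R_{\kappa^n}g}.
\]
Multiplying by $\zeta$ and passing to the limit, we obtain \eqref{lsc}.

If $\kappa^n\to\kappa$ in measure, then $\kappa^n\nabla y^n\rightharpoonup\kappa\nabla y$, which identifies $q$. Under the last assumption, expanding $\ii\zeta a_{\kappa^n}(y^n-y,y^n-y)\dd t$ shows that it tends to $0$.
\end{proof}

The lemma applies to the scheme of Section~\ref{disc}. Indeed, $\int_Jq^n\dd t$ is a difference of two values of $\tilde m^n$. It is therefore bounded in $L^2(\Omega)$ and relatively compact in $V^*$.


\section{Switching estimate}\label{swit}

Let $p\in L^2_\loc(V)$ and $w\in[0,1]$ satisfy \eqref{conf}, let $U(w)$ and $D_G(\Delta w)$ be finite a.e., and put $\theta=\int_\Pi w\phi\dd\gamma$. Recall that $(p,w)=(p_0,w_0)$ for $t\le0$. We define
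\begin{equation}\label{Rh}
R_h=\int\Big((v+r-\ul p)(\Delta w)^++(\ul p-v+r)(\Delta w)^-\Big)\dd\mu,
\end{equation}
where $(\cdot)^\pm$ are the positive and negative parts. Both summands are nonnegative. For instance, $\Delta w>0$ implies $\ul w<1$, hence $\ul p\le v+r$. The integrand equals $v\Delta w+r|\Delta w|-\ul p\Delta w$, so that
\begin{equation}\label{id}
\io\ul p\,\Delta\theta\dd x=\Delta U(w)+D_G(\Delta w)-R_h .
\end{equation}
The quantity $R_h$ measures how far the pressure is from the threshold shortly before a switch.

\begin{proposition}\label{pr}
Assume that for every $T>0$
\[
\limsup_{h\to0}\frac1h\int_0^TD_G(\Delta w)\dd t<\infty,\qquad\lim_{h\to0}\frac1h\int_0^TR_h\dd t=0 .
\]
Then $w=\relay_{r,v}[w_0,p]$ a.e. In particular, $w$ takes only the values $0$ and $1$. Moreover, $p$ has the continuity property stated in Theorem~\ref{t1}.
\end{proposition}

\begin{proof}
Write $\alpha=v+r$ and $\beta=v-r$. There is a sequence $h=h_j\to0$ such that, for $\mu$-a.e.\ $(x,r,v)$, the functions $p=p(x,\cdot)$ and $w=w(x,r,v,\cdot)$ have the following properties.
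\begin{enumerate}
\item[(1)] The function $p$ is locally integrable. For a.e.\ $t\in\real$, we have $w=1$ if $p>\alpha$, and $w=0$ if $p<\beta$.
\item[(2)] For every $T$, $\ \frac1{h_j}\int_0^T\big((\alpha-\ul p)(\Delta w)^++(\ul p-\beta)(\Delta w)^-\big)\dd t\to0$.
\item[(3)] The function $w$ agrees a.e.\ with a function of locally bounded variation on $\real$.
\item[(4)] Neither $\alpha$ nor $\beta$ is the essential supremum or infimum of $p$ over a bounded interval with rational endpoints.
\end{enumerate}
Property (2) follows from $L^1(\mu)$-convergence. Property (3) holds because $\liminf_jh_j^{-1}\int_0^T|\Delta w|\dd t<\infty$ by Fatou's lemma. Property (4) excludes, for each $x$, only countably many lines $v\pm r=\mathrm{const}$. We fix such a point $(x,r,v)$ and take $w$ left-continuous.

\emph{Step 1: If $p\le\alpha$ a.e.\ in an open interval $J\subset\real$, then $w$ is nonincreasing in $J$.} Let $J'\subset J$ be a bounded open interval with rational endpoints. By (4) there is $\delta>0$ such that $\alpha-p\ge\delta$ a.e.\ in $J'$. For $0\le\chi\in C^1_c(J')$, property (2) gives
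\[
-\int w\chi'\dd t=\lim_{j\to\infty}\frac1{h_j}\int\chi\,\Delta w\dd t\le\frac{\max\chi}\delta\,\lim_{j\to\infty}\frac1{h_j}\int_{J'}(\alpha-\ul p)(\Delta w)^+\dd t=0 .
\]
This proves the claim. In the same way, $w$ is nondecreasing in every open interval in which $p\ge\beta$ a.e.

\emph{Step 2: Identification.} Let $t>0$, and let $t^\pm$ be as in Definition~\ref{dre}. If $t^+>0$, then $p>\alpha$ on a set of positive measure in every left neighborhood of $t^+$. By (1) and left continuity, $w(t^+)=1$. Likewise, $t^->0$ implies $w(t^-)=0$. The case $t^+=t^->0$ is therefore impossible.

If $t^+>t^-$, then $w$ is nondecreasing in $(t^-,t]$ by Step~1, and $w(t^+)=1$, so that $w(t)=1$. Symmetrically, $t^->t^+$ implies $w(t)=0$. Finally, let $t^+=t^-=0$. If $w_0=1$, then $p_0\ge\beta$, so that $p\ge\beta$ a.e.\ in $(-\infty,t)$, and Step~1 gives $w(t)=1$. The case $w_0=0$ is symmetric. Together with (1), this shows that $w=\relay_{r,v}[w_0,p]$ a.e.

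\emph{Step 3: Continuity.} Under the assumption on $I$, for a.e.\ $x$ the points $(r,v)$ satisfying (1)--(4) are dense in the set where $[\beta,\alpha]\subset I$. Let $\hat p$ be the projection of $p(x,\cdot)$ onto $\bar I$. Suppose that the essential lower and upper limits of $\hat p$ at some $t_0\in\real$ are different. Choose two such points $(r,v)$ whose intervals $[\beta,\alpha]$ are disjoint and lie strictly between these limits.

For each of the two points, $w$ takes both values $0$ and $1$ arbitrarily close to $t_0$. By (3), it is constant on either side of $t_0$ nearby, and it jumps at $t_0$. Then (2) shows that $h_j^{-1}\int_{t_0-h_j}^{t_0}p\dd t$ tends to $\alpha$ if the jump is upward, and to $\beta$ if it is downward. This limit would belong to two disjoint intervals, a contradiction. Hence $\hat p$ has an essential limit at every $t_0\in\real$. These limits form a continuous function which equals $\hat p$ a.e. At $t_0=0$ the limit is the projection of $p_0(x)$.
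\end{proof}

We now show that the energy balance controls $R_h$, as well as its plastic counterpart
\[
P_h=\io\big(M(\Delta e)-\ul s:\Delta e\big)\dd x\ge0 .
\]
We shall use the elementary fact that, for $F\in L^1_\loc$ with $F=F_0$ for $t\le0$,
\begin{equation}\label{el}
\lim_{h\to0}\frac1h\ii\zeta\,\Delta F\dd t=-\ii\zeta'F\dd t-\zeta(0)F_0 .
\end{equation}

\begin{proposition}\label{pe}
Let $(p,w,\bfu,e,q,d)$ satisfy conditions {\rm(i)--(iii)} of Definition~\ref{dso}. Instead of \eqref{w0}, assume only that $q\in L^2_\loc(V^*)$, $0\le w\le1$, and that \eqref{conf} holds. Then the function $\FF$ defined in \eqref{w4} satisfies
\begin{equation}\label{low}
\limsup_{h\to0}\frac1h\ii\zeta\,(R_h+P_h)\dd t\le-\ii\zeta'\FF\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Define $\varrho_0\in X^*$ by
\[
\du{\varrho_0,\bfxi}=\io\big((A\ns\bfu_0+s_0):\ns\bfxi-p_0\dive\bfxi\big)\dd x-\du{f(0),\bfxi}.
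\]
For $t>h$ we test \eqref{w2}, taken at time $t-h$, by $\Delta\bfu(t)$. For $0<t<h$ we use the definition of $\varrho_0$ instead. By \eqref{quad},
\begin{align*}
\io\ul p\dive\Delta\bfu\dd x\le{}&\Delta W(\bfu,e)+D_P(\Delta e)-P_h+\BB(\ul\bfu_t,\Delta\bfu)\\
&-\du{\ul f,\Delta\bfu}-1_{\{t<h\}}\du{\varrho_0,\Delta\bfu}.
\end{align*}
We add \eqref{id}, and use \eqref{w3} and the identity $\du{\ul f,\Delta\bfu}=\Delta\du{f,\bfu}-\du{\Delta f,\bfu}$. The result is
\begin{equation}\label{key}
R_h+P_h\le\Delta(\EE+d)-\io\ul p\,\Delta m\dd x+\BB(\ul\bfu_t,\Delta\bfu)+\du{\Delta f,\bfu}-1_{\{t<h\}}\du{\varrho_0,\Delta\bfu}.
\end{equation}
We multiply by $\zeta/h$, integrate over $(0,\infty)$, and let $h\to0$. The first term on the right is handled by \eqref{el}. The third and fourth terms tend to $\ii\zeta(\BB(\bfu_t,\bfu_t)+\du{f_t,\bfu})\dd t$. The last term disappears: if $B=0$, then $\varrho_0=0$, and otherwise $\bfu(t)\to\bfu_0$ in $X$ as $t\to0$.

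In the second term we have $-\Delta m/h=h^{-1}\int_{t-h}^tq\dd t'$ for $t>h$. These averages converge to $q$ in $L^2_\loc(V^*)$, so the interval $(h,\infty)$ contributes $\ii\zeta\du{q,p}\dd t$ in the limit. The function $m$ is locally bounded in $L^2(\Omega)$ and continuous in $V^*$, hence weakly continuous in $L^2(\Omega)$. Therefore the interval $(0,h)$ contributes
\[
-\frac1h\int_0^h\zeta\io p_0\,(m(t)-m_0)\dd x\dd t\to0 .
\]
The sum of the limits is $-\ii\zeta'\FF\dd t$.
\end{proof}

For a solution we have $\FF=0$, so that $h^{-1}\int_0^T(R_h+P_h)\dd t\to0$ for every $T$. By \eqref{w3}, also $h^{-1}\int_0^TD_G(\Delta w)\dd t\le d(T)$. Hence Proposition~\ref{pr} applies to every solution. If $e\in W^{1,2}(0,T;L^2(\Omega;\sym))$, then $\Delta e/h\to e_t$ and $\ul s\to s$ in $L^2$ on compact subintervals, and Fatou's lemma applied to $P_h$ gives the classical flow rule
\begin{equation}\label{flow}
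s:e_t=M(e_t)\quad\text{a.e. in }\Omega\times(0,T).
\end{equation}


\section{Proof of Theorem~\ref{t1}}\label{pr1}

We return to the limit constructed in Section~\ref{disc}. For $t\in((j-1)\tau,j\tau]$ we multiply \eqref{d6} by $-\zeta'(t)\ge0$, and we integrate over $t$. The integrand in \eqref{d6} is bounded in $L^1_\loc$, so that replacing its upper limit $j\tau$ by $t$ causes an error of order $\tau$. Hence
\begin{align}\nonumber
\limsup_{n\to\infty}\Big(&-\ii\zeta'(\EE^n+d^n)\dd t\\
\label{up}
&+\ii\zeta\big(\BB(\tilde\bfu^n_t,\tilde\bfu^n_t)+\du{q^n,p^n}+\du{f_t,\bfu^n(t-\tau)}\big)\dd t\Big)\le\zeta(0)\EE_0 .
\end{align}
The terms containing $f$ and $d^n$ converge. The terms containing $W$, $U$, and $\BB$ are weakly lower semicontinuous. The flux term is lower semicontinuous by Lemmas~\ref{lk} and~\ref{lq}. Therefore $-\ii\zeta'\FF\dd t\le0$. By Lemma~\ref{lw}, Proposition~\ref{pe} applies to the limit and gives the opposite inequality. This has three consequences.

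First, $\ii\zeta'\FF\dd t=0$ for every $\zeta$, which is the energy balance \eqref{w4}.

Second, the left-hand side of \eqref{low} vanishes. By Proposition~\ref{pr}, $w=\relay_{r,v}[w_0,p]$, that is, $\theta=G[p]$. Since $w\in\{0,1\}$, we have
\begin{equation}\label{ext}
|w^n-w|=(1-2w)(w^n-w).
\end{equation}
The weak-$*$ convergence of $w^n$ is therefore strong in $L^1_\loc(L^1(\mu))$, and $\theta^n\to\theta$ in $L^2_\loc(L^2(\Omega))$.

Third, each of the lower semicontinuous terms in \eqref{up} converges. Given $T$, choose $\zeta$ with $\zeta'<0$ on $[0,T]$. Convergence of the term with $W$ implies that $(\bfu^n,e^n)\to(\bfu,e)$ strongly in $L^2(0,T;X\times L^2(\Omega;\sym))$. Consequently $\kappa^n\to\kappa(x,\theta,\ns\bfu)$ in measure. The last part of Lemma~\ref{lq} now yields the formula for $q$ in \eqref{w0} and the strong convergence of $p^n$.

The limit is thus a solution. The continuity property of every solution was obtained at the end of Section~\ref{swit}, and Theorem~\ref{t1} is proved.\qed


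\section{Proof of Theorem~\ref{t2}}\label{pr2}

\emph{The operator $\MM$.} Adding two inequalities \eqref{vi} shows that $\MM$ is monotone, and $0\in\MM0$. The inclusion $Y+\MM Y\ni(\boldsymbol k,k)$ is equivalent to $\vel=\boldsymbol k+\dive s$ and
\[
s\in\Sigma,\qquad\io\big((\boldsymbol k+\dive s)\cdot\dive(z-s)+C^{-1}(s-k):(z-s)\big)\dd x\ge0\quad\forall z\in\Sigma .
\]
This is a coercive variational inequality on a closed convex subset of $H(\dive;\Omega)$, so it is solvable, and $\MM$ is maximal. The domain of $\MM$ contains all smooth compactly supported pairs with $s\in Z$; take $g=-C\ns\vel$. Hence $Y_0$ lies in the closure of the domain. We recall that the implicit Euler scheme for \eqref{y1}, with the right-hand side averaged over the time steps, converges to the weak solution uniformly on bounded intervals, see \cite[Section~4.1]{barbu}.

\emph{Discretization.} Let $f_i$ now be the mean of $f$ over the $i$-th time step. We keep \eqref{d1} and $q_i=Q(\kappa(x,\theta_{i-1}),p_i,p_i^*)$, and solve
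\begin{gather}\label{z1}
\frac1\tau(Y_i-Y_{i-1})+\MM Y_i\ni(f_i-\nabla p_i,0),\\
\label{z2}
\frac1\tau\io(\theta_i-\theta_{i-1})y\dd x+\du{q_i,y}=\io\vel_i\cdot\nabla y\dd x\quad\forall y\in V .
\end{gather}
The resolvent of $\MM$ is monotone and nonexpansive. By \eqref{z1}, the functional $y\mapsto-\io\vel_i\cdot\nabla y\dd x$ is thus a monotone Lipschitz function of $p_i$, and the system is uniquely solvable as in Proposition~\ref{pd}. Put $d_j=\sum_{i\le j}D_G(w_i-w_{i-1})$. Testing \eqref{z2} by $\tau p_i$ and using \eqref{d5}, we get
\begin{equation}\label{z3}
U(w_j)+d_j+\tau\sum_{i\le j}\du{q_i,p_i}\le U(w_0)+\tau\sum_{i\le j}\io\vel_i\cdot\nabla p_i\dd x .
\end{equation}
Let $\vartheta_i\ge0$ be the scalar product of $Y_i$ with the element of $\MM Y_i$ selected by \eqref{z1}. Testing \eqref{z1} by $\tau Y_i$ and adding \eqref{z3}, we obtain for $j\tau\le T$
\[
\|Y_j\|^2+U(w_j)+d_j+\tau\sum_{i\le j}\big(\vartheta_i+\|p_i\|_V^2+\|q_i\|_{V^*}^2\big)\le c_T .
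\]
Along a subsequence we have limits $p,q,w,d$ as in Section~\ref{disc}, and a weak-$*$ limit $Y=(\vel,s)$ of $Y^n$. Equation \eqref{y2} holds with $q$ in place of $Q$, and $\theta(0)=\theta_0$. Lemma~\ref{lw}, the inequality $D_G(\Delta w)\le\Delta d$, and the equicontinuity of $\kappa^n$ follow as before.

\emph{The flux.} Put $\bfu_j=\tau\sum_{i\le j}\vel_i$. For $z\in C^\infty_c(\Omega;\sym)$ with values in $Z$, summing \eqref{vi} with $g=-(s_i-s_{i-1})/\tau$ gives
\[
-\io\bfu_j\cdot\dive z\dd x\le\tau\sum_{i\le j}\vartheta_i+\io C^{-1}(s_j-s_0):z\dd x .
\]
Since $Z$ contains a ball around $0$, the strains $\ns\bfu_j$ are uniformly bounded measures for $j\tau\le T$. The space $BD(\Omega)$ is compactly embedded in $L^1$, see \cite[Chapter~II]{temam}, and $\bfu_j$ is bounded in $L^2$. Thus $\int_J\vel^n\dd t$ is relatively compact in $L^{\sigma'}$. By \eqref{z2}, $\int_Jq^n\dd t$ is relatively compact in $(W^{1,\sigma})^*$, and Lemma~\ref{lq} applies.

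\emph{Energy comparison.} Let $\hat p_i$ be the mean of the limit $p$ over the $i$-th step, and let $\hat Y_i=(\hat{\boldsymbol v}_i,\hat s_i)$ solve \eqref{z1} with $\hat p_i$ in place of $p_i$ and with $\hat Y_0=Y_0$. Then $\hat p^n\to p$ in $L^2_\loc(V)$, and $\hat Y^n$ converges locally uniformly to the weak solution $\hat Y$ of \eqref{y1}. By monotonicity,
\[
\frac12\|Y_j-\hat Y_j\|^2\le-\tau\sum_{i\le j}\io(\vel_i-\hat{\boldsymbol v}_i)\cdot\nabla(p_i-\hat p_i)\dd x .
\]
We add this to \eqref{z3}. The integrand on the right becomes $\vel_i\cdot\nabla\hat p_i+\hat{\boldsymbol v}_i\cdot\nabla(p_i-\hat p_i)$, and each of these products has one strongly convergent factor. As in Section~\ref{pr1}, it follows that
\begin{align}\nonumber
\limsup_{n\to\infty}\ii\Big(-\zeta'\big(U(w^n)+d^n+\tfrac12\|Y^n-\hat Y^n\|^2\big)+\zeta\du{q^n,p^n}\Big)\dd t&\\
\label{z4}
\le\zeta(0)U(w_0)+\ii\zeta\io\vel\cdot\nabla p\dd x\dd t&.
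\end{align}
On the other hand, \eqref{id} gives $R_h\le\Delta(U(w)+d)-\io\ul p\,\Delta\theta\dd x$. We pass to the limit as in \eqref{key}, now using the equation for $\theta_t\in L^2_\loc(V^*)$, and obtain
\begin{align}\nonumber
\limsup_{h\to0}\frac1h\ii\zeta R_h\dd t\le{}&\ii\big(-\zeta'(U(w)+d)+\zeta\du{q,p}\big)\dd t\\
\label{z5}
&-\zeta(0)U(w_0)-\ii\zeta\io\vel\cdot\nabla p\dd x\dd t .
\end{align}
By \eqref{z4} and lower semicontinuity, the right-hand side of \eqref{z5} is at most
\[
-\frac12\limsup_{n\to\infty}\ii|\zeta'|\,\|Y^n-\hat Y^n\|^2\dd t .
\]
Both sides of \eqref{z5} therefore vanish, and $Y=\hat Y$. Proposition~\ref{pr} gives $\theta=G[p]$ and the continuity property. By \eqref{ext}, $\theta^n\to\theta$ strongly, and Lemma~\ref{lq} gives $q=Q(\kappa(x,\theta),p,p^*)$. This proves Theorem~\ref{t2}.\qed


\section{Proof of Theorem~\ref{t3}}\label{pr3}

Let $(p,\bfu,e)$ be any solution, and write $\delta p=p-\bar p$, and so on. By \eqref{play}, $\bar w=1_{\{v<\xi\}}$, where $\xi(x,r,t)$ is the output of the play with input $\bar p$ and initial memory $\lambda$. We use the standard properties of the play \cite{book}:
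\begin{equation}\label{pp}
|\bar p-\xi|\le r,\qquad|\xi_t|\le|\bar p_t|,\qquad \xi=\bar p\mp r\ \text{ a.e. where }\pm\xi_t>0 .
\end{equation}
In particular, $\bar\theta_t=\ii\phi(x,r,\xi)\xi_t\dd r$ is square integrable. We define the relative energy
\[
\RR=W(\delta\bfu,\delta e)+\GG,\qquad\GG=\int(v-\xi)\,\delta w\dd\mu=\int|v-\xi|\,|\delta w|\dd\mu .
\]

\emph{Step 1: Coercivity.} For fixed $(x,r)$ and every $\eta>0$,
\[
\int_\real|\delta w|\phi\dd v\le2\eta L(r)+\frac1\eta\int_\real|v-\xi|\,|\delta w|\phi\dd v .
\]
Optimizing in $\eta$ and applying the Cauchy--Schwarz inequality in $r$, we get $|\delta\theta|_2^2\le8\|L\|_{L^1}\GG$. The difference of the equations \eqref{w2} reads
\begin{equation}\label{deq}
\io\delta p\dive\bfxi\dd x=\io(A\ns\delta\bfu+\delta s):\ns\bfxi\dd x\quad\forall\bfxi\in X .
\end{equation}
Since $\dive:X\to L^2(\Omega)$ is onto, it has a bounded right inverse. Altogether,
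\begin{equation}\label{coer}
|\delta p|_2^2+|\delta\theta|_2^2+\|\delta\bfu\|_X^2+|\delta e|_2^2\le c\,\RR .
\end{equation}

\emph{Step 2: The relative energy inequality.} We expand the quadratic form $W$ and use \eqref{w2} for the barred solution with the test function $\bfu$. This gives
\begin{equation}\label{rel}
\RR=\EE+\Phi-\io\bar p\,m\dd x+W(\bar\bfu,\bar e)+\int\big((\xi-v)^+-(-v)^+\big)\dd\mu,
\end{equation}
where
\[
\Phi=\io\bar s:e\dd x+\int(\bar p-\xi)w\dd\mu .
\]
At the initial data the expression \eqref{rel} vanishes. Since $\bar s\in Z$ and $|\bar p-\xi|\le r$, inequality \eqref{w3} implies
\[
\Delta\Phi\le\Delta d+\io\Delta\bar s:\ul e\dd x+\int\Delta(\bar p-\xi)\,\ul w\dd\mu .
\]
We integrate over $(0,t)$, divide by $h$, and let $h\to0$. For a.e.\ $t<T$ we obtain
\[
\Phi(t)-\Phi_0\le d(t)+\int_0^t\Big(\io\bar s_t:e\dd x+\int(\bar p_t-\xi_t)w\dd\mu\Big)\dd t' .
\]
The last three terms of \eqref{rel} are absolutely continuous. Mollification in time shows that the derivative of $\io\bar p\,m\dd x$ is $\io\bar p_tm\dd x-\du{q,\bar p}$, and the derivative of the last term is $\int\xi_t\bar w\dd\mu$. When we insert \eqref{w4}, the function $d$ cancels. Hence $\RR(t)\le\int_0^t(I_1+I_2+I_3)\dd t'$, where
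\begin{gather*}
I_1=-\du{q,\delta p},\qquad I_2=-\int\xi_t\,\delta w\dd\mu,\\
I_3=-\du{f_t,\bfu}+\io(\bar s_t:e-\bar p_t\dive\bfu)\dd x+W(\bar\bfu,\bar e)_t .
\end{gather*}
By \eqref{w1} for the barred solution,
\[
I_1=-\du{\delta q,\delta p}+\io(\bar\theta_t+\dive\bar\bfu_t)\,\delta p\dd x .
\]
In $I_3$ we use first the time derivative of \eqref{w2} for the barred solution, and then \eqref{deq} with $\bfxi=\bar\bfu_t$:
\begin{align*}
I_3&=-\io\big(A\ns\bar\bfu_t:\ns\delta\bfu+\bar s_t:(\ns\delta\bfu-\delta e)\big)\dd x\\
&=-\io\big(A\ns\delta\bfu:\ns\bar\bfu_t+\delta s:(\ns\bar\bfu_t-\bar e_t)\big)\dd x
=\io\big(\delta s:\bar e_t-\delta p\dive\bar\bfu_t\big)\dd x .
\end{align*}
We have $\delta s:\bar e_t\le0$, because $s\in Z$ and the barred solution satisfies \eqref{flow}. Therefore
\begin{equation}\label{sum}
I_1+I_2+I_3\le-\du{\delta q,\delta p}+\io\ii\xi_t\Big(\phi(x,r,\xi)\,\delta p-\int_\real\delta w\,\phi\dd v\Big)\dd r\dd x .
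\end{equation}

Suppose that $\xi_t>0$ at a point $(x,r,t)$. By \eqref{pp}, $p-r=\xi+\delta p$, and \eqref{conf} gives $w=1$ for $v<\xi+\delta p$. Hence
\[
\int_\real\delta w\,\phi\dd v\ge\int_\xi^{\xi+\delta p}\phi\dd v\ge\phi(x,r,\xi)\,\delta p-\frac12L(r)|\delta p|^2 .
\]
If $\xi_t<0$, then $w=0$ for $v>p+r=\xi+\delta p$, and similarly
\[
\int_\real\delta w\,\phi\dd v\le\int_\xi^{\xi+\delta p}\phi\dd v\le\phi(x,r,\xi)\,\delta p+\frac12L(r)|\delta p|^2 .
\]
In both cases the integrand in \eqref{sum} is at most $\frac12L(r)|\bar p_t||\delta p|^2$. We conclude that
\begin{equation}\label{rei}
\RR(t)+\int_0^t\du{\delta q,\delta p}\dd t'\le\frac12\|L\|_{L^1}\int_0^t\io|\bar p_t|\,|\delta p|^2\dd x\dd t' .
\end{equation}

\emph{Step 3: Proof of {\rm(i)}.} We have
\[
\du{\delta q,\delta p}=a_\kappa(\delta p,\delta p)+\io\delta\kappa\,(\nabla\bar p+\bfnu)\cdot\nabla\delta p\dd x .
\]
The last integral vanishes if $\kappa=\kappa(x)$. Otherwise, by \eqref{coer}, its modulus is at most $\eta\|\delta p\|_V^2+c_\eta|\nabla\bar p+\bfnu|_\infty^2\RR$ for every $\eta>0$. The Gagliardo--Nirenberg inequality and \eqref{coer} give
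\[
\io|\bar p_t||\delta p|^2\dd x\le c\,|\bar p_t|_a\,|\delta p|_2^{2-N/a}\|\delta p\|_V^{N/a}\le\eta\|\delta p\|_V^2+c_\eta|\bar p_t|_a^{2a/(2a-N)}\RR .
\]
For small $\eta$, \eqref{rei} becomes $\RR(t)\le\int_0^tk\RR\dd t'$ with some $k\in L^1(0,T)$. The function $\RR$ is bounded by \eqref{rel}, so Gronwall's lemma yields $\RR=0$. Assertion (i) follows from \eqref{coer}.

\emph{Step 4: Proof of {\rm(ii)}.} For $N=a=2$ the condition on $\bar p_t$ in (i) reads $\bar p_t\in L^2(0,T;L^2(\Omega))$. It is thus enough to show that the solution constructed in Theorem~\ref{t1} has the $W^{1,2}$-regularity required there.

Write $[F]_i=F_i-F_{i-1}$. By \eqref{d1} and \eqref{conf}, $[\theta]_i[p]_i\ge0$, and by \eqref{d4}, $[s]_i:[e]_i\ge0$. Equation \eqref{d3} holds also for $i=0$ by Hypothesis~\ref{hS}. Taking its increments, we find
\begin{gather}\label{u1}
\io[p]_i\dive[\bfu]_i\dd x\ge2W([\bfu]_i,[e]_i)-\du{[f]_i,[\bfu]_i},\\
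\label{u2}
|[p]_i|_2^2\le c\big(W([\bfu]_i,[e]_i)+\|[f]_i\|_{X^*}^2\big).
\end{gather}
Since $\kappa=\kappa(x)$, we have $q_i=a_\kappa(p_i,\cdot)-g_i$, where $\|g_1\|_{V^*}+\sum_{2\le i\le T/\tau}\|[g]_i\|_{V^*}\le c_T$. We test \eqref{d2} by $[p]_i$ and use \eqref{u1} and Young's inequality. For $j\tau\le T$ this gives
\[
\frac1\tau\sum_{i\le j}W([\bfu]_i,[e]_i)+\frac12a_\kappa(p_j,p_j)\le c_T+\sum_{i\le j}\du{g_i,[p]_i}\le c_T\Big(1+\max_{i\le j}\|p_i\|_V\Big),
\]
where the last step is a summation by parts. The left-hand side is therefore bounded independently of $\tau$. Together with \eqref{u2}, this bounds $(\tilde p^n,\tilde\bfu^n,\tilde e^n)$ in $W^{1,2}(0,T;L^2(\Omega)\times X\times L^2(\Omega;\sym))$. The limit belongs to this space and has the initial value $(p_0,\bfu_0,e_0)$. Assertion (i) applies for every $T$, and the proof is complete.\qed


\section{Conclusions}

We have constructed global solutions for unsaturated flow with degenerate Preisach hysteresis and saturation-dependent permeability in a matrix that carries shear stresses and has no viscosity. The matrix may be quasistatic with hardening, or dynamic and perfectly plastic. The proof rests on the fact that the energy balance leaves no room for switches that the limit pressure does not account for. It requires neither convexity of the hysteresis loops nor a maximum principle, and it also gives strong convergence of a time-stepping scheme along a subsequence.

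Some questions are not settled here. Uniqueness in three dimensions, and uniqueness for a permeability depending on the state, are obtained only under additional regularity of one solution. The permeability is assumed to be bounded away from zero, which excludes the completely dry limit. The pressure enters the stress linearly, as in \cite{gk}, and effective stress laws of Bishop type, which lead to a dissipation weighted by the porosity, would require a further argument.


\end{document}
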